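\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,a4wide}

\newcommand{\ud}{\mathrm{d}}
\newcommand{\ui}{\mathrm{i}}
\newcommand{\ue}{\mathrm{e}}
\newcommand{\rz}{\mathbb{R}}
\newcommand{\kz}{\mathbb{C}}
\newcommand{\vn}{\boldsymbol n}
\newcommand{\ve}{\boldsymbol e}
\newcommand{\vC}{\boldsymbol C}
\newcommand{\vS}{\boldsymbol S}
\newcommand{\vsi}{\boldsymbol\sigma}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cT}{\mathcal T}
\newcommand{\la}{\lambda}
\DeclareMathOperator{\op}{op}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

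\title{\bf Propagation of coherent states with spin-orbit interaction
up to the full Ehrenfest time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the time evolution of a coherent state under a spin-orbit
Hamiltonian as $\hbar\to0$, with either the spin quantum number $s$ or the
product $\hbar s$ fixed. Along every bounded, Lyapunov regular trajectory
with maximal exponent $\la>0$ we construct explicit states that approximate
the quantum evolution in norm, to any order in $\hbar$, for times up to
$\frac{1-\epsilon}{2\la}|\log\hbar|$. This triples the range of the known
expansions in squeezed states. No hyperbolicity condition is needed, and
almost every bounded trajectory is regular. We also determine the width of
the evolved state, which shows that the constant $\frac1{2\la}$ is optimal
for localisation. When $\hbar s$ is fixed the approximating states in
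general entangle spin and orbit at leading order.
\end{abstract}

\section{Introduction}
\label{intro}
The work of Hepp, Heller and Hagedorn \cite{Hep74,Hel75,Hag80} established
that in the semiclassical limit a coherent state follows a classical
trajectory and is deformed by the linearised flow. If the trajectory has a
maximal Lyapunov exponent $\la>0$, the linearised flow stretches the state
to a length of about $\sqrt\hbar\,\ue^{\la t}$. A single trajectory should
therefore govern the quantum dynamics until the \emph{Ehrenfest time}
\[
 T_\infty(\hbar)=\frac{1}{2\la}|\log\hbar| \ .
\]
The general norm estimates of Combescure and Robert \cite{CR97}, see also
\cite{HJ00}, reach only one third of this time. They expand the state in
polynomials times a Gaussian, and every order of $\sqrt\hbar$ costs a factor
$\ue^{3\la t}$. The reason is geometric: a wave packet of length
$\hbar^{1/3}$ begins to bend and ceases to resemble a Gaussian
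\cite{SB02,Tab26}.

Longer times have been reached either for less precise statements or under
additional assumptions. Observables were propagated by Bouzouina and Robert
\cite{BR02}, and Dyatlov and Waters \cite{DW16} localised Gaussian beams up
to a local Ehrenfest time; neither result gives a formula for the state.
Unstable fixed points in one dimension were studied in \cite{DR03} and
hyperbolic periodic orbits on surfaces in \cite{EN17}. Schubert, Vallejos and
Toscano \cite{SVT12} devised a scheme based on a real Lagrangian manifold
that the flow is assumed not to contract. The closest result to ours is due
to Taboada \cite{Tab26}. He describes the state up to the Ehrenfest time,
and beyond, near a compact invariant symplectic submanifold that is normally
hyperbolic, with transverse rates more than three times the central ones.
These conditions are not available for a typical trajectory of a general
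Hamiltonian, and all of these works concern particles without spin.

Bolte and Glaser \cite{BG05} studied spin-orbit Hamiltonians
\begin{equation}
\label{eq:H}
 \hat H=H_0(\hat Q,\hat P)+\vC(\hat Q,\hat P)\cdot\hat{\vS}
\end{equation}
in two semiclassical scenarios. For a fixed spin quantum number $s$ they
obtained approximations to all orders up to the time
$\frac1{6\la}|\log\hbar|$, and they suggested that at least expectation
values can be controlled three times longer. For fixed $\hbar s$ they stated
analogous results, with a product of an orbital and a spin-coherent state as
the leading term. Robert \cite{Rob24} found that this second statement
\cite[Theorem 4.7]{BG05} fails for the Dicke model, because the transverse
spin fluctuations are of order $\sqrt\hbar$ rather than $\hbar$. He proved a
product approximation at finite times for $s\sim\hbar^{-\delta}$ with
$\delta<1$.

Our aim is to treat both scenarios, in norm and to all orders, up to
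$(1-\epsilon)T_\infty$. We assume that the trajectory is bounded and regular
in the sense of Lyapunov. Almost every bounded trajectory has this property.
For each $N\geq1$ we construct a state $\psi_N(t)$ from finitely many
derivatives of $H_0$ and $\vC$ along the trajectory, such that the exact
solution $\psi(t)$ satisfies
\begin{equation}
\label{eq:intro}
 \|\psi(t)-\psi_N(t)\|\leq C\,\hbar^{N/2}\,\ue^{((N+2)\la+\delta)t}
 \qquad\text{for}\quad 0\leq t\leq(1-\epsilon)\frac{N}{N+2}\,T_\infty\ ,
\end{equation}
with arbitrarily small $\delta,\epsilon>0$. Each further order thus costs
$\ue^{\la t}$ instead of $\ue^{3\la t}$. In units of $|\log\hbar|/\la$ the
time scales are $\frac16,\frac14,\frac3{10},\dots$, and they converge to
$\frac12$. As far as we know, this is new also for $\vC=0$.

The states $\psi_N$ are Gaussian beams of higher order \cite{Ral82,LRT13},
written in the Bargmann representation. A large spin is turned into an
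additional oscillator by the transformation of Holstein and Primakoff
\cite{HP40}. These constructions are standard. What we add are two estimates
for long times. First, all Taylor coefficients of the phase and of the
amplitude grow subexponentially, because a complex analogue of the
non-contraction hypothesis of \cite{SVT12} holds automatically. Second, the
phase keeps the beam localised far outside the region in which its quadratic
part dominates. This is a long-time version of the positivity of complex
phases in the sense of Melin and Sj\"ostrand \cite{MS75}.

Section~\ref{sec:back} introduces the Hamiltonians and the classical
dynamics, and section~\ref{sec:cs} collects the facts on coherent states
that we need. In section~\ref{sec:time} we construct the approximate states,
prove \eqref{eq:intro} and determine the width of $\psi(t)$.
Section~\ref{sec:disc} deals with expectation values, with entanglement and
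with the limits of the results. The stability estimates are proved in an
appendix.

\section{Background}
\label{sec:back}
We work in $\cH=L^2(\rz^d)\otimes\kz^{2s+1}$. The spin operators are
$\hat S_j=\hbar\,\ud\pi_s(\sigma_j/2)$, where $\sigma_j$ are the Pauli
matrices and $\pi_s$ is the irreducible representation of $\mathrm{SU}(2)$
of dimension $2s+1$. We write $w=(x,\xi)\in\rz^{2d}$ and denote semiclassical
Weyl quantisation by $\op$. The meaning of \eqref{eq:H} is
$\hat H=\op[H_0]+\sum_j\op[C_j]\hat S_j$, with real symbols
$b=H_0,C_1,C_2,C_3$ that obey
\begin{equation}
\label{eq:symbol}
 |\partial^\nu b(w)|\leq C_\nu(1+|w|)^{m_0}
\end{equation}
for some $m_0\geq0$ and all $\nu$. We suppose that $\hat H$, defined on
Schwartz functions, has a self-adjoint extension. We fix one and put
$\hat U(t)=\ue^{-\ui t\hat H/\hbar}$. The ellipticity condition of
\cite{BG05} is sufficient for this.

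The two scenarios will be treated together, with the following conventions.
\begin{itemize}
\item[(A)] $\hbar\to0$ with $s$ fixed. We set $S=0$ and $n=d$.
\item[(B)] $\hbar\to0$ with $S=\hbar s>0$ fixed. We set $n=d+1$.
\end{itemize}
With the standard symplectic matrix $J$, the classical equations for
$z=(q,p)\in\rz^{2d}$ and $\vn\in\mathrm S^2$ are
\begin{equation}
\label{eq:flow}
 \dot z=J\nabla_z\bigl(H_0+S\vn\cdot\vC\bigr)(z)\ ,\qquad
 \dot{\vn}=\vC(z)\times\vn\ .
\end{equation}
We fix a solution that is bounded for $t\geq0$. Let $g(t)\in\mathrm{SU}(2)$
solve $\dot g=-\frac\ui2\vC(z(t))\cdot\vsi\,g$ with
$g(0)\sigma_3g(0)^{-1}=\vn(0)\cdot\vsi$. The relation
$\ve_j(t)\cdot\vsi=g(t)\sigma_jg(t)^{-1}$ defines an oriented orthonormal
frame with $\dot{\ve}_j=\vC\times\ve_j$ and $\ve_3(t)=\vn(t)$. We put
\[
 c_{j,t}(w)=\ve_j(t)\cdot\bigl(\vC(z(t)+w)-\vC(z(t))\bigr)\ ,
\]
and we let $h_t(w)$ be the function $(H_0+S\vn(t)\cdot\vC)(z(t)+w)$ minus
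its Taylor polynomial of degree one at $w=0$.

The relevant flow is that of $H_0$ on $\rz^{2d}$ in case (A), and the full
flow \eqref{eq:flow} on $\rz^{2d}\times\mathrm S^2$ in case (B). We write a
variation of $z$ as $w$ and, in case (B), a variation of $\vn$ as
$(x_n\ve_1+\xi_n\ve_2)/\sqrt S$. Linearising \eqref{eq:flow} then gives
Hamilton's equations on $\rz^{2n}$ for
\begin{equation}
\label{eq:k2}
 k_2=\tfrac12\,w\cdot h_t''(0)w+
 \sqrt S\,\bigl(x_n\nabla c_{1,t}(0)+\xi_n\nabla c_{2,t}(0)\bigr)\cdot w\ ,
\end{equation}
where the second term is absent in case (A).

We pass to the complex coordinates $\rho=(\zeta,\eta)\in\kz^{2n}$ given by
$\zeta_j=(x_j-\ui\xi_j)/\sqrt2$ and $\eta_j=(x_j+\ui\xi_j)/\sqrt2$. A dot
always denotes the bilinear product. The real phase space is the fixed point
set of $\rho\mapsto\rho^*=(\bar\eta,\bar\zeta)$. If a polynomial
$k(\zeta,\eta)$ is real on this set, its Hamiltonian vector field satisfies
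\begin{equation}
\label{eq:Xi}
 \Xi_k=(\ui\partial_\eta k,-\ui\partial_\zeta k)\ ,\qquad
 \Xi_k(\rho^*)=\Xi_k(\rho)^*\ .
\end{equation}
In these coordinates
$k_2=\frac12\zeta\cdot\alpha\zeta+\zeta\cdot\beta\eta+
\frac12\eta\cdot\bar\alpha\eta$, with $\alpha(t)$ symmetric, $\beta(t)$
hermitian and both bounded in $t$. The linearised equations become
\begin{equation}
\label{eq:lin}
 \dot\rho=\cA(t)\rho:=\bigl(\ui(\beta^{\mathrm T}\zeta+\bar\alpha\eta),\,
 -\ui(\alpha\zeta+\beta\eta)\bigr)\ .
\end{equation}
Their fundamental matrix $F(t)$, with $F(0)=1$, has determinant one. It
commutes with $*$ and preserves $|\zeta|^2-|\eta|^2$.

The Lyapunov exponent of a vector $v\neq0$ is
$\limsup_{t\to\infty}t^{-1}\log|F(t)v|$, and $\la$ denotes the largest of
these numbers. The trajectory is called \emph{regular} if there is a basis
whose exponents add up to zero. This is Lyapunov's definition for a system
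with $\det F=1$. Equilibria, periodic orbits and almost all bounded
trajectories are regular, see the appendix. \emph{From now on we assume that
the trajectory is bounded and regular, and that $\la>0$.}

We call a function of $t\geq0$ \emph{tempered} if it is $O(\ue^{\delta t})$
for every $\delta>0$. A polynomial of bounded degree is tempered if its
coefficients are. The letter $K=K(t)\geq1$ stands for a non-decreasing
tempered function that is independent of $\hbar$ and may change from line to
line. Thus $K$ absorbs powers of $t$ and of itself, and
\begin{equation}
\label{eq:Ksmall}
 K(t)=O(\hbar^{-\delta})\quad\text{for every }\delta>0,
 \text{ uniformly for }0\leq t\leq T_\infty(\hbar)\ .
\end{equation}
Regularity will be used only through the following lemma, which is proved in
the appendix.
\begin{lemma}
\label{lem:stab}
For $0\leq\tau\leq t$ and every $C^1$-curve $y:[0,t]\to\kz^{2n}$,
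\begin{align}
 \|F(t)F(\tau)^{-1}\|&\leq K(t)\,\ue^{\la(t-\tau)}\ ,\label{eq:growth}\\
 \sup_{[0,t]}|y|&\leq K(t)\Bigl(|y(0)|+|y(t)|+
 \sup_{[0,t]}|\dot y-\cA y|\Bigr)\ .\label{eq:twopoint}
\end{align}
Moreover, $\|F(t)\|\geq\ue^{\la t}/K(t)$.
\end{lemma}

\section{Coherent states}
\label{sec:cs}
We study $\psi(t)=\hat U(t)\psi(0)$ for
$\psi(0)=\varphi^B_{z(0)}\otimes\phi_{\vn(0)}$, where
\[
 \varphi^B_{(q,p)}(x)=\frac{(\det\im B)^{1/4}}{(\pi\hbar)^{d/4}}\,
 \ue^{\frac\ui\hbar\left(p\cdot(x-q)+\frac12(x-q)\cdot B(x-q)\right)}\ ,
 \qquad \phi_{\vn(t)}=\pi_s(g(t))|s,s\rangle\ .
\]
Here $B$ is a fixed symmetric matrix with $\im B>0$, and $|s,m\rangle$ is
the standard eigenbasis of $\hat S_3$. In this section we represent both
factors by holomorphic functions.

\subsection{Coherent states in the Bargmann representation}
Let $\ud\mu=(\pi\hbar)^{-n}\ue^{-|\zeta|^2/\hbar}\,\ud\zeta$, where
$\ud\zeta$ is Lebesgue measure on $\kz^n$, and let $\cF_n$ be the subspace
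of entire functions in $L^2(\mu)$. We put $D_j=\hbar\,\partial/\partial\zeta_j$.
The Bargmann transform $\cB:L^2(\rz^d)\to\cF_d$ is a unitary map that turns
$(\hat Q_j-\ui\hat P_j)/\sqrt2$ into $\zeta_j$ and
$(\hat Q_j+\ui\hat P_j)/\sqrt2$ into $D_j$, see \cite{Fol89}. The equation
$(\hat P-B\hat Q)\varphi^B_0=0$ gives
\begin{equation}
\label{eq:Z0}
 \cB\varphi^B_0=\gamma_0\,\ue^{\zeta\cdot Z_0\zeta/2\hbar}\ ,\qquad
 Z_0=(\ui+B)^{-1}(\ui-B)\ .
\end{equation}
The matrix $Z_0$ is symmetric with $\|Z_0\|<1$, and by scaling $\gamma_0$ is
independent of $\hbar$.

The standard coherent states in $\cF_n$ are the unit vectors
$\kappa_y(\zeta)=\ue^{\zeta\cdot\bar y/\hbar-|y|^2/2\hbar}$, $y\in\kz^n$.
The orthogonal projection $\Pi:L^2(\mu)\to\cF_n$ is given by
\begin{equation}
\label{eq:Pi}
 \Pi f=(\pi\hbar)^{-n}\int f(y)\,\ue^{-|y|^2/2\hbar}\,\kappa_y\ \ud y\ .
\end{equation}
If $f$ is bounded and compactly supported, this integral converges in the
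Bargmann image of Schwartz space. All unbounded operators below are applied
to vectors of this kind.
\begin{lemma}
\label{lem:Pi}
For $f\in C_0^\infty(\kz^n)$ and $\bar\partial_j=\partial/\partial\bar\zeta_j$,
\[
 D_j\Pi f=\Pi D_jf\ ,\qquad
 \zeta_j\Pi f=\Pi(\zeta_j-\hbar\bar\partial_j)f\ ,\qquad
 \|f-\Pi f\|^2\leq\hbar\sum_j\|\bar\partial_jf\|^2\ .
\]
\end{lemma}
\begin{proof}
The identities follow from an integration by parts in \eqref{eq:Pi}. On
$L^2(\mu)$ one has $[\bar\partial_j,\bar\partial_l^*]=\delta_{jl}/\hbar$.
Hence $\sum_j\bar\partial_j^*\bar\partial_j$ has spectrum
$\{0,1/\hbar,2/\hbar,\dots\}$. Its kernel is $\cF_n$, which gives the
inequality.
\end{proof}
Taylor remainders will be estimated with a standard bound, compare
\cite{CR97}.
\begin{lemma}
\label{lem:taylor}
Let $b$ satisfy \eqref{eq:symbol} and let its derivatives of order less than
$m$ vanish at $0$. Then for $y\in\kz^d$, $|y|\leq1$ and $\hbar\leq1$,
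\[
 \|\op[b]\,\cB^{-1}\kappa_y\|\leq C(|y|+\sqrt\hbar)^m\ ,
\]
where $C$ depends only on $d$, $m$ and the constants in \eqref{eq:symbol}.
\end{lemma}
\begin{proof}
The state $\cB^{-1}\kappa_y$ is centred at a point $w$ with
$|w|=\sqrt2|y|$. After a translation and a dilation the norm is that of a
fixed Gaussian acted on by the Weyl operator, for $\hbar=1$, with symbol
$w'\mapsto b(w+\sqrt\hbar\,w')$. By Taylor's formula the derivative of order
$\nu$ of this symbol is bounded by
$C'_\nu(|y|+\sqrt\hbar)^m(1+|w'|)^{m+m_0}$. Weyl operators with symbols in a
bounded subset of such a class map a fixed Schwartz function to a bounded
set of Schwartz functions \cite[Chapter 4]{Zwo12}.
\end{proof}

\subsection{Spin-coherent states}
In case (A) the spin remains a vector index. We set $V=\kz^{2s+1}$,
$\Omega=|s,s\rangle$ and $\cJ=\cB^{-1}\otimes1:\cF_n\otimes V\to\cH$.

In case (B) we use the last variable $\zeta_n$ for the spin, following
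\cite{HP40}. We set $V=\kz$, $\Omega=1$, and define $\cJ:\cF_n\to\cH$ by
\[
 \cJ\Bigl(f\otimes\frac{\zeta_n^m}{\sqrt{\hbar^mm!}}\Bigr)=
 \begin{cases}\cB^{-1}f\otimes|s,s-m\rangle\ ,&m\leq2s\ ,\\
 0\ ,&m>2s\ .\end{cases}
\]
Let $\hat I=\zeta_nD_n$, let $\omega(I)=\sqrt{\max\{2S-I,0\}}$ and let
$\hat S_\pm=\hat S_1\pm\ui\hat S_2$. From
$\hat S_+|s,s-m\rangle=\hbar\sqrt{m(2s-m+1)}\,|s,s-m+1\rangle$ one obtains the
exact relations
\begin{equation}
\label{eq:HP}
 (\hat S_3-S)\cJ=-\cJ\hat I\ ,\qquad
 \hat S_+\cJ=\cJ\omega(\hat I)D_n\ ,\qquad
 \hat S_-\cJ=\cJ\zeta_n\omega(\hat I)\ .
\end{equation}
In the state $\kappa_y$ the observable $\hat I/\hbar$ has a Poisson
distribution with mean $|y_n|^2/\hbar$, so that
$\|\hat I^m\kappa_y\|\leq C_m(|y|^2+\hbar)^m$. The Taylor polynomial
$\omega_M$ of $\omega$ of degree $M$ at $0$ satisfies
$|\omega(I)-\omega_M(I)|\leq CI^{M+1}$ for all $I\geq0$. For $|y|\leq1$ we
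therefore have
\begin{equation}
\label{eq:HPrem}
 \|(\omega-\omega_M)(\hat I)D_n\kappa_y\|+
 \|\zeta_n(\omega-\omega_M)(\hat I)\kappa_y\|\leq C(|y|^2+\hbar)^{M+1}\ .
\end{equation}

In both cases $\cJ^*$ is an isometry. The operator $1-\cJ^*\cJ$ vanishes in
case (A) and is the spectral projection onto $\{\hat I>2S\}$ in case (B).
Hence for every $m$,
\begin{equation}
\label{eq:JJ}
 \|(1-\cJ^*\cJ)\kappa_y\|\leq C_m(|y|^2+\hbar)^m\ .
\end{equation}
In case (B) we add a zero row and a zero column to $Z_0$. In both cases we
then have
\[
 \varphi_0^B\otimes|s,s\rangle=\cJ u_0\qquad\text{with}\qquad
 u_0=\gamma_0\,\ue^{\zeta\cdot Z_0\zeta/2\hbar}\,\Omega\ .
\]

\section{Time evolution of coherent states}
\label{sec:time}
We first move to a frame that follows the trajectory, and there replace the
Hamiltonian by a polynomial. We then solve the resulting equation formally
and estimate the formal solution for large $t$. Duhamel's principle finally
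compares it with $\psi(t)$.

\subsection{The approximate Hamiltonian}
Define the unitary operators
\[
 W(t)=\ue^{\frac\ui\hbar\int_0^t(p\cdot\dot q-H_0(z))\,\ud\tau}\;
 \ue^{-\frac\ui\hbar q(t)\cdot\hat P}\,\ue^{\frac\ui\hbar p(t)\cdot\hat Q}
 \otimes\pi_s(g(t))\ ,
\]
so that $\psi(0)=W(0)\cJ u_0$. Conjugation with $W$ shifts Weyl symbols by
$z(t)$, and $W^*\hat{\vS}W=\sum_j\ve_j\hat S_j$. Furthermore,
\[
 \ui\hbar W^*\dot W=H_0(z)+\dot q\cdot\hat P-\dot p\cdot\hat Q+
 \sum_j\vC(z)\cdot\ve_j\,\hat S_j\ .
\]
By \eqref{eq:flow} the Hamiltonian $G=W^*\hat HW-\ui\hbar W^*\dot W$ in the
moving frame is
\[
 G(t)=\op[h_t]+\op[c_{1,t}]\hat S_1+\op[c_{2,t}]\hat S_2+
 \op[c_{3,t}](\hat S_3-S)\ .
\]
For $M\geq2$ we define $G_M(t)$ on $\cF_n\otimes V$ as follows. Replace
$h_t$ and $c_{j,t}$ by their Taylor polynomials of degree $M$ and conjugate
with $\cB$. In case (B) also replace $\hat S_3-S$, $\hat S_+$ and $\hat S_-$
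by $-\hat I$, $\omega_M(\hat I)D_n$ and $\zeta_n\omega_M(\hat I)$.

Thus $G_M$ is a polynomial in $\zeta$, $D$ and $\hbar$, whose coefficients
lie in $\mathrm{End}\,V$ and are bounded in $t$. We assign \emph{weight} one
to $\zeta_j$ and $D_j$, and weight two to $\hbar$. The commutation relations
preserve weights. Let $k(t,\zeta,\eta)$ be the polynomial obtained from
$G_M$ by writing $\eta$ for $D$ and setting $\hbar=0$.
\begin{lemma}
\label{lem:GM}
The polynomial $k$ is scalar, and it is real for $\eta=\bar\zeta$. All terms
of $G_M$ have weight at least two, and the part of weight $m$ is the same
for all $M\geq m$. The part of weight two is
\begin{equation}
\label{eq:G2}
 \tfrac12\zeta\cdot\alpha\zeta+\zeta\cdot\beta D+
 \tfrac12D\cdot\bar\alpha D+\tfrac\hbar2\tr\beta\ .
\end{equation}
For $t\geq0$, $|y|\leq1$ and unit vectors $v\in V$,
\begin{equation}
\label{eq:GMrem}
 \|(G\cJ-\cJ G_M)\,\kappa_yv\|\leq C_M(|y|+\sqrt\hbar)^{M+1}\ .
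\end{equation}
\end{lemma}
\begin{proof}
The function $h_t$ vanishes to second order at $0$ and $c_{j,t}(0)=0$. In
case (A) the spin terms carry a factor $\hbar$, so they have weight at least
three and do not contribute to $k$. In case (B) the operators $\hat S_1$,
$\hat S_2$ and $\hat S_3-S$ contribute to $k$ the factors
$\omega_M(\zeta_n\eta_n)x_n/\sqrt2$, $\omega_M(\zeta_n\eta_n)\xi_n/\sqrt2$
and $-\zeta_n\eta_n$. These are real for $\eta=\bar\zeta$, and their linear
parts are $\sqrt Sx_n$, $\sqrt S\xi_n$ and $0$. In both cases the part of
weight two is therefore the Weyl quantisation of \eqref{eq:k2}, which is
\eqref{eq:G2}. Increasing $M$ only adds terms of weight greater than $M$.

The Taylor remainders of $h_t$ and $c_{j,t}$ satisfy \eqref{eq:symbol}
uniformly in $t$, with a larger $m_0$, because $z(t)$ is bounded. Since
$\kappa_yv$ is a product of a translational and a spin factor,
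\eqref{eq:GMrem} follows from Lemma~\ref{lem:taylor}, \eqref{eq:HP} and
\eqref{eq:HPrem}.
\end{proof}

\subsection{Phase and amplitude}
Define $n\times n$ matrices $X(t)$ and $Y(t)$ by
$F(t)(\zeta,Z_0\zeta)=(X(t)\zeta,Y(t)\zeta)$, and let $c_0=1-\|Z_0\|^2>0$.
The first inequality in \eqref{eq:X} below says that the graph of $Z_0$ is
never contracted at an exponential rate.
\begin{lemma}
\label{lem:X}
The matrix $X(t)$ is invertible, $\|X(t)^{-1}\|\leq c_0^{-1/2}$, and
$Z=YX^{-1}$ satisfies $\|Z(t)\|<1$. Moreover,
$\|X(t)\|\leq\|F(t)\|\leq C\|X(t)\|$, and for $0\leq\tau\leq t$,
\begin{equation}
\label{eq:X}
 \|X(\tau)X(t)^{-1}\|\leq K(t)\ ,\qquad
 \|X(t)X(\tau)^{-1}\|\leq K(t)\,\ue^{\la(t-\tau)}\ .
\end{equation}
\end{lemma}
\begin{proof}
Conservation of $|\zeta|^2-|\eta|^2$ gives
\begin{equation}
\label{eq:cons}
 |X(t)\zeta|^2-|Y(t)\zeta|^2=|\zeta|^2-|Z_0\zeta|^2\geq c_0|\zeta|^2\ ,
\end{equation}
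which proves the first sentence. For $y(\tau)=F(\tau)(\zeta,Z_0\zeta)$ it also
gives $|y(\tau)|\leq\sqrt2|X(\tau)\zeta|$ and $|y(0)|\leq C|X(t)\zeta|$. The two
bounds in \eqref{eq:X} now follow from \eqref{eq:twopoint} and
\eqref{eq:growth}, respectively. Finally, $|\zeta|^2-|\eta|^2$ is positive
definite on the graph of $Z_0$ and negative definite on its image under $*$.
These two subspaces thus span $\kz^{2n}$. As $F$ commutes with $*$, we get
$\|F\|\leq C\|X\|$.
\end{proof}
By \eqref{eq:lin},
\begin{equation}
\label{eq:riccati}
 \dot X=\Gamma X\quad\text{with}\quad
 \Gamma=\ui(\beta^{\mathrm T}+\bar\alpha Z)\ ,\qquad
 \ui\dot Z=\alpha+\beta Z+Z\beta^{\mathrm T}+Z\bar\alpha Z\ .
\end{equation}
In particular $Z(t)$ is symmetric. We put
$\gamma(t)=\gamma_0(\det X(t))^{-1/2}$, with the branch chosen by continuity.
This function is bounded, and $\dot\gamma=-\frac12\gamma\tr\Gamma$.

We look for an approximate solution of $\ui\hbar\,\partial_tu=G_Mu$ of the
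form
\begin{equation}
\label{eq:ansatz}
 u=\gamma\,a\,\ue^{\Sigma/\hbar}\ ,\qquad
 \Sigma=\sum_{m=2}^M\Sigma_m(t,\zeta)\ ,\qquad
 a=\sum_{m=0}^{M-2}a_m(t,\zeta,\hbar)\ .
\end{equation}
Here $\Sigma_m$ is a scalar and $a_m$ a $V$-valued polynomial, both
homogeneous of weight $m$. We take $\Sigma_2=\frac12\zeta\cdot Z\zeta$ and
$a_0=\Omega$. All other terms are to vanish at $t=0$, so that $u(0)=u_0$. We
write $\Sigma'$ for the gradient in $\zeta$.
\begin{prop}
\label{prop:formal}
There are tempered $\Sigma_m$ and $a_m$ of this kind, independent of $M$,
such that for every $M\geq2$
\[
 E=\partial_t\Sigma+\ui k(t,\zeta,\Sigma')\qquad\text{and}\qquad
 \gamma^{-1}\ue^{-\Sigma/\hbar}(\ui\hbar\,\partial_t-G_M)u
\]
are tempered polynomials containing only terms of weight at least $M+1$.
\end{prop}
\begin{proof}
Let $b$ be a homogeneous polynomial in $\zeta$. The solution of
$(\partial_t+\Gamma\zeta\cdot\partial_\zeta)f=b$ with $f(0,\cdot)=0$ is
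\begin{equation}
\label{eq:transport}
 f(t,\zeta)=\int_0^tb\bigl(\tau,X(\tau)X(t)^{-1}\zeta\bigr)\ \ud\tau\ .
\end{equation}
By the first bound in \eqref{eq:X}, $f$ is tempered whenever $b$ is.

The part of $E$ of degree two vanishes by \eqref{eq:riccati}. For
$3\leq m\leq M$ the part of degree $m$ is
$(\partial_t+\Gamma\zeta\cdot\partial_\zeta)\Sigma_m$ plus a polynomial
expression in $\Sigma_2',\dots,\Sigma_{m-1}'$ and the terms of $k$ of degree
at most $m$. Setting it to zero determines $\Sigma_m$ through
\eqref{eq:transport}, and by induction $\Sigma_m$ is tempered.

Conjugation with $\ue^{\Sigma/\hbar}$ replaces $D$ by $D+\Sigma'$. Therefore
\[
 \gamma^{-1}\ue^{-\Sigma/\hbar}(\ui\hbar\,\partial_t-G_M)u=
 \ui Ea+\ui\hbar\bigl(\partial_t+\cT-\tfrac12\tr\Gamma\bigr)a\ ,
\]
where
$\cT=\frac\ui\hbar\bigl(\ue^{-\Sigma/\hbar}G_M\ue^{\Sigma/\hbar}
-k(t,\zeta,\Sigma')\bigr)$ is a differential operator in $\zeta$ whose
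coefficients are tempered polynomials in $(\zeta,\hbar)$. All terms of $G_M$
have weight at least two and all terms of $D+\Sigma'$ have weight at least
one. Hence $\cT=\sum_{l\geq0}\cT_l$, where $\cT_l$ raises weights by $l$. The
operator $\cT_l$ involves only the parts of $G_M$ and $\Sigma$ of weight at
most $l+2$. From \eqref{eq:G2} we find
\[
 \cT_0=\Gamma\zeta\cdot\partial_\zeta+\tfrac12\tr\Gamma+
 \tfrac{\ui\hbar}2\,\partial_\zeta\cdot\bar\alpha\,\partial_\zeta\ .
\]
It thus suffices to solve
\begin{equation}
\label{eq:am}
 (\partial_t+\Gamma\zeta\cdot\partial_\zeta)a_m=
 -\tfrac{\ui\hbar}2\,\partial_\zeta\cdot\bar\alpha\,\partial_\zeta a_m
 -\sum_{l=1}^m\cT_la_{m-l}\ ,\qquad 0\leq m\leq M-2\ .
\end{equation}
For $m=0$ this holds with $a_0=\Omega$. For $m\geq1$ write
$a_m=\sum_{2j\leq m}\hbar^ja_{m,j}(t,\zeta)$. The coefficient of $\hbar^j$ on
the right of \eqref{eq:am} involves only $a_{m,j-1}$ and
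$a_0,\dots,a_{m-1}$. Induction on $m$, and for each $m$ on $j$, yields
tempered solutions through \eqref{eq:transport}. The remaining terms of the
two polynomials in the statement have weight at least $M+1$. They contain no
time derivatives and hence are tempered.
\end{proof}

In the measure $\mu$ the size of $u$ is governed by $|\zeta|^2-2\re\Sigma$.
The quadratic part of this function can be as small as
$\ue^{-2\la t}|\zeta|^2$, whereas its cubic part need not be small. A
comparison of the two therefore works only for $|\zeta|\ll\ue^{-2\la t}$. A
state of length $\sqrt\hbar\,\ue^{\la t}$ leaves this region at the time
$T_\infty/3$. The next result shows that the lower bound persists on a much
larger ball, up to an error of arbitrarily high order.
\begin{prop}
\label{prop:pos}
For every $M\geq2$ there is a non-decreasing tempered function $K_1\geq1$
such that for $t\geq0$ and $|\zeta|\leq1/K_1(t)$,
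\[
 |\zeta|^2-2\re\Sigma(t,\zeta)\geq
 \frac{\ue^{-2\la t}}{K_1(t)}\,|\zeta|^2-K_1(t)\,|\zeta|^{M+1}\ .
\]
\end{prop}
\begin{proof}
Fix $t$ and a point of norm $\ell$. In this proof $K$ is always evaluated at
$t$. We shall require finitely many conditions of the form $K\ell\leq1$, and
they all hold if $K_1$ is chosen large enough.

\emph{Step 1: a complex characteristic.}
Let $\zeta(\tau)$ be the solution of
\[
 \dot\zeta=\ui\partial_\eta k\bigl(\tau,\zeta,\Sigma'(\tau,\zeta)\bigr)
 =\Gamma(\tau)\zeta+O(K|\zeta|^2)
\]
that passes through the given point at $\tau=t$. We solve backwards. As long
as $|\zeta|\leq1$, variation of constants and the first bound in
\eqref{eq:X} give
$|\zeta(\tau)|\leq K\ell+K\int_\tau^t|\zeta|^2\,\ud\tau'$. By a continuity
argument the solution exists on $[0,t]$ and satisfies
$|\zeta(\tau)|\leq K\ell$. The second bound in \eqref{eq:X} then gives
\[
 \ue^{-\la\tau}|\zeta(\tau)|\leq K|\zeta(0)|+
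 K\ell\int_0^\tau\ue^{-\la\tau'}|\zeta(\tau')|\ \ud\tau'\ .
\]
Since we may assume $K\ell t\leq1$, Gronwall's inequality yields
\begin{equation}
\label{eq:forward}
 \ell\leq K\ue^{\la t}|\zeta(0)|\ .
\end{equation}
Put $\eta(\tau)=\Sigma'(\tau,\zeta(\tau))$ and $\rho=(\zeta,\eta)$, so that
$|\rho|\leq K\ell$. Differentiating the definition of $E$ in $\zeta$ shows
that $\dot\eta=-\ui\partial_\zeta k+\partial_\zeta E$. Hence
$\dot\rho=\Xi_k(\rho)+O(K\ell^M)$.

\emph{Step 2: the distance from the real phase space.}
Let $v=\bar\zeta-\eta$ and $y=\rho^*-\rho=(-\bar v,v)$. The derivative of
$\Xi_k(\rho)-\cA\rho$ is $O(|\rho|)$, so \eqref{eq:Xi} implies
\begin{equation}
\label{eq:ydot}
 \dot y=\Xi_k(\rho^*)-\Xi_k(\rho)+O(K\ell^M)
 =\cA y+O\bigl(K\ell|v|+K\ell^M\bigr)\ .
\end{equation}
We apply \eqref{eq:twopoint} and absorb the term $K\ell\sup|v|$ in the
left-hand side. As $|v(0)|\leq2|\zeta(0)|$, the result is
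\begin{equation}
\label{eq:v}
 \sup_{[0,t]}|v|\leq K\bigl(|\zeta(0)|+|v(t)|+\ell^M\bigr)\ .
\end{equation}

\emph{Step 3: an almost conserved quantity.}
Let $f(\tau)=|\zeta(\tau)|^2-2\re\Sigma(\tau,\zeta(\tau))$. Along the curve
the derivative of $\Sigma$ is $E-\ui k+\ui\eta\cdot\partial_\eta k$, and so
\[
 \dot f=-2\im(k+v\cdot\partial_\eta k)-2\re E\ ,
\]
with $k$ evaluated at $(\zeta,\eta)$. The number
\[
 k(\tau,\zeta,\bar\zeta)=k(\tau,\zeta,\eta+v)=k+v\cdot\partial_\eta k+
 \tfrac12v\cdot\bar\alpha v+O(K\ell|v|^2)
\]
is real. It follows that
\[
 \dot f=\im(v\cdot\bar\alpha v)+O\bigl(K\ell|v|^2+K\ell^{M+1}\bigr)\ .
\]
On the other hand, the second component of \eqref{eq:ydot} reads
$\dot v=\ui\alpha\bar v-\ui\beta v+O(K\ell|v|+K\ell^M)$. Since $\beta$ is
hermitian and $|v|\leq K\ell$,
\[
 \frac{\ud}{\ud\tau}\,\tfrac12|v|^2=
 \im(v\cdot\bar\alpha v)+O\bigl(K\ell|v|^2+K\ell^{M+1}\bigr)\ .
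\]
The leading terms thus cancel in the derivative of $f-\frac12|v|^2$. At
$\tau=0$ we have $\Sigma=\frac12\zeta\cdot\eta$ and $\eta=Z_0\zeta$, so there
\[
 f-\tfrac12|v|^2=\tfrac12\bigl(|\zeta|^2-|\eta|^2\bigr)
 \geq\tfrac{c_0}2|\zeta(0)|^2\ .
\]
Integrating over $[0,t]$ and using \eqref{eq:v} we obtain
\[
 f(t)\geq\tfrac{c_0}2|\zeta(0)|^2+\tfrac12|v(t)|^2
 -K\ell\bigl(|\zeta(0)|^2+|v(t)|^2\bigr)-K\ell^{M+1}\ .
\]
If $K\ell\leq c_0/4$, this is at least
$\frac{c_0}4|\zeta(0)|^2-K\ell^{M+1}$. Now \eqref{eq:forward} completes the
proof.
\end{proof}

\subsection{Semiclassics up to the Ehrenfest time}
\label{sec:main}
Fix integers $N,L\geq1$ and set
\[
 T_N=\frac N{N+2}\,T_\infty(\hbar)\ ,\qquad R=\hbar^{1/(N+2)}\ ,\qquad
 r=r(t)=\sqrt\hbar\,\ue^{\la t}\ .
\]
Let $1_R$ be the indicator function of the ball $|\zeta|\leq R$. Our
approximate states are
\begin{equation}
\label{eq:psiNL}
 \psi_{N,L}(t)=W(t)\,\cJ\,\Pi\bigl(1_R\,u_{N,L}(t)\bigr)\ ,\qquad
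 u_{N,L}=\gamma\Bigl(\sum_{m=0}^{L-1}a_m\Bigr)
 \exp\Bigl(\frac1\hbar\sum_{m=2}^{N+1}\Sigma_m\Bigr)\ ,
\end{equation}
and we write $\psi_N=\psi_{N,N}$. By \eqref{eq:Pi} they are explicit
superpositions of coherent states centred near the trajectory.

We shall compare both $\psi$ and $\psi_{N,L}$ with a state of much higher
order. Fix $\epsilon\in(0,1)$ and an integer $\nu\geq1$, and let $u$ be as in
\eqref{eq:ansatz} with
\[
 M\geq\max\{L+1,\ (N+2)(\nu+n+2)\}\ ,\qquad\text{so that}\qquad
 \hbar^{-n}R^{M+1}\leq\hbar^{\nu+2}\ .
\]
All estimates in this subsection are for sufficiently small $\hbar$ and are
uniform for $0\leq t\leq(1-\epsilon)T_N$. For these times
\begin{equation}
\label{eq:rR}
 \sqrt\hbar\leq r\leq\hbar^{\epsilon/6}R\ .
\end{equation}
By \eqref{eq:Ksmall} we have $KR\to0$ and $K_1R^{M+1}\leq\hbar$.
Propositions~\ref{prop:formal} and \ref{prop:pos} therefore give
\begin{equation}
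\label{eq:gauss}
 \tfrac12\leq|a|\leq2\ ,\qquad
 \bigl|\ue^{\Sigma/\hbar}\bigr|^2\ue^{-|\zeta|^2/\hbar}\leq
 3\exp\Bigl(-\frac{|\zeta|^2}{K_1r^2}\Bigr)
 \qquad\text{for }|\zeta|\leq R\ .
\end{equation}
Because of \eqref{eq:rR} the last expression is $O(\hbar^\infty)$ on the
shell $R/2\leq|\zeta|\leq R$.

Let $\chi(\zeta)=\chi_0(\zeta/R)$, where $\chi_0$ is smooth,
$0\leq\chi_0\leq1$, $\chi_0=1$ for $|\zeta|\leq\frac12$ and $\chi_0=0$ for
$|\zeta|\geq1$. We call $f=\gamma\,b\,\ue^{\Sigma/\hbar}$ \emph{admissible}
if $b$ is a tempered $V$-valued polynomial in $(\zeta,\hbar)$. A tempered
polynomial $\hat b$ in $(\zeta,D,\hbar)$ maps admissible functions to
admissible functions, and lower bounds on the weights add up.
\begin{lemma}
\label{lem:cut}
For admissible $f$ and $\hat b$ as above the following hold in norm:
\begin{align}
 \hat b\,\Pi(\chi f)&=\Pi(\chi\,\hat bf)+O(\hbar^\infty)\ ,\label{eq:cut1}\\
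 \cJ^*\cJ\,\Pi(\chi f)&=\chi f+O(\hbar^\infty)\ ,\label{eq:cut2}\\
 G\cJ\,\Pi(\chi f)&=\cJ\,\Pi(\chi\,G_Mf)+O(K\hbar^{\nu+2})\ .\label{eq:cut3}
\end{align}
\end{lemma}
\begin{proof}
Since $f$ is holomorphic, Lemma~\ref{lem:Pi} shows that the error in
\eqref{eq:cut1} is a finite sum of terms containing a derivative of $\chi$.
It also bounds $(1-\Pi)(\chi f)$ by such terms. They are supported in the
shell and hence are $O(\hbar^\infty)$. Next, \eqref{eq:gauss} gives
$|\chi f|\,\ue^{-|\zeta|^2/2\hbar}\leq K$. Applying \eqref{eq:JJ} under the
integral \eqref{eq:Pi} yields $(1-\cJ^*\cJ)\Pi(\chi f)=O(\hbar^\infty)$, and
thus \eqref{eq:cut2}. In the same way \eqref{eq:GMrem} bounds
$(G\cJ-\cJ G_M)\Pi(\chi f)$ by $K\hbar^{-n}R^{M+1}$. Together with
\eqref{eq:cut1} for $\hat b=G_M$ this gives \eqref{eq:cut3}.
\end{proof}
Put $\cE_tf=\hat U(-t)W(t)\cJ\,\Pi(\chi f(t))$. If $f$ is admissible and
$C^1$ in $t$, the definition of $G$ and \eqref{eq:cut3} imply
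\begin{equation}
\label{eq:duhamel}
 \ui\hbar\frac{\ud}{\ud t}\cE_tf=
 \cE_t(\ui\hbar\,\partial_t-G_M)f+O(K\hbar^{\nu+2})\ .
\end{equation}
Let $\Delta=\hbar^{-1}\sum_{m=N+2}^M\Sigma_m$ be the part of the exponent of
$u$ that is omitted in $u_{N,L}$.
\begin{prop}
\label{prop:high}
We have
\begin{equation}
\label{eq:high}
 \psi(t)=W(t)\cJ\,\Pi(\chi u)+O(\hbar^\nu)\ ,
\end{equation}
and for every integer $m\geq0$,
\begin{equation}
\label{eq:moments}
 \bigl\|1_R\,(|\zeta|+\sqrt\hbar)^m\,\ue^{|\Delta|}\,u\bigr\|\leq Kr^m\ .
\end{equation}
In particular, $\|\chi\,\hat bu\|\leq Kr^m$ if all terms of $\hat b$ have
weight at least $m$.
\end{prop}
\begin{proof}
By Proposition~\ref{prop:formal} and \eqref{eq:gauss},
\begin{equation}
\label{eq:residual}
 \|\chi\,(\ui\hbar\,\partial_t-G_M)u\|\leq K\hbar^{-n/2}R^{M+1}
 \leq K\hbar^{\nu+2}\ .
\end{equation}
Since $R\geq\hbar^{1/3}$ we have $(1-\chi)u_0=O(\hbar^\infty)$, and hence
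$\cE_0u=\psi(0)+O(\hbar^\infty)$. Integrating \eqref{eq:duhamel} gives
$\cE_tu=\psi(0)+O(K\hbar^{\nu+1})$, which implies \eqref{eq:high}.

From \eqref{eq:high}, \eqref{eq:cut2} and the estimate on the shell we infer
$\|1_Ru\|\leq2$. For $|\zeta|\leq R$ we use $\hbar=R^{N+2}$ and
\eqref{eq:rR} to get
\begin{equation}
\label{eq:Delta}
 |\Delta|\leq K\frac{|\zeta|^{N+2}}\hbar\leq K\frac{|\zeta|^2}{R^2}
 \leq K\hbar^{\epsilon/3}\,\frac{|\zeta|^2}{r^2}\ .
\end{equation}
We split the ball at $|\zeta|^2=(1+8n\la t)K_1r^2$. In the inner part
$|\Delta|\leq1$ and $|\zeta|+\sqrt\hbar\leq Kr$, so it contributes at most
$Kr^m$ to \eqref{eq:moments}. In the outer part we use
$2|\Delta|\leq|\zeta|^2/(2K_1r^2)$ and \eqref{eq:gauss}. Its contribution to
the square of the norm is then at most
\[
 C\hbar^{-n}\,\ue^{-2n\la t}\int_{\kz^n}|\zeta|^{2m}
 \exp\Bigl(-\frac{|\zeta|^2}{4K_1r^2}\Bigr)\ud\zeta
 \leq K\hbar^{-n}\ue^{-2n\la t}r^{2n+2m}=Kr^{2m}\ .
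\]
This proves \eqref{eq:moments}. The last assertion follows because
$|a|\geq\frac12$ implies $|\hat bu|\leq K(|\zeta|+\sqrt\hbar)^m|u|$ on the
ball.
\end{proof}
We can now prove our main result.
\begin{theorem}
\label{thm:main}
Let $\hat H$ be as in section~\ref{sec:back}, with either $s$ or $\hbar s$
fixed. Suppose that the classical trajectory is bounded and regular, with
maximal Lyapunov exponent $\la>0$. Then for all $N,L\geq1$,
$\epsilon\in(0,1)$ and $\delta>0$ there are $C,\hbar_0>0$ such that the
states \eqref{eq:psiNL} satisfy
\[
 \bigl\|\hat U(t)\bigl(\varphi^B_{z(0)}\otimes\phi_{\vn(0)}\bigr)
 -\psi_{N,L}(t)\bigr\|\leq C\,\ue^{\delta t}
 \Bigl(\hbar^{N/2}\,\ue^{(N+2)\la t}+\hbar^{L/2}\,\ue^{L\la t}\Bigr)
\]
for $\hbar\leq\hbar_0$ and
$0\leq t\leq\frac N{N+2}\frac{1-\epsilon}{2\la}|\log\hbar|$.

In particular, for every $\epsilon\in(0,1)$ and every $m$ there is an $N$ such
that
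\[
 \sup_{0\leq t\leq\frac{1-\epsilon}{2\la}|\log\hbar|}
 \|\psi(t)-\psi_N(t)\|=O(\hbar^m)\ .
\]
\end{theorem}
\begin{proof}
Take $\nu=L$ above and let $\tilde a=\sum_{m<L}a_m$. Then
\[
 u-u_{N,L}=\gamma\,\ue^{\Sigma/\hbar}
 \bigl((a-\tilde a)+(1-\ue^{-\Delta})\,\tilde a\bigr)\ .
\]
On the ball $|\zeta|\leq R$ this gives
\[
 |u-u_{N,L}|\leq K\Bigl((|\zeta|+\sqrt\hbar)^L+\hbar^{-1}|\zeta|^{N+2}\Bigr)
 \ue^{|\Delta|}\,|u|\ .
\]
Hence $\|1_R(u-u_{N,L})\|\leq K(r^L+r^{N+2}/\hbar)$ by \eqref{eq:moments}.
Moreover $(1_R-\chi)u=O(\hbar^\infty)$ and $\|W\cJ\Pi\|\leq1$. The first
assertion now follows from \eqref{eq:high}.

For large $N$ we have $(1-\epsilon)T_\infty\leq(1-\epsilon/2)T_N$. On
$[0,(1-\epsilon)T_\infty]$ we have $r\leq\hbar^{\epsilon/2}$, so for $L=N$
the error is at most $K\hbar^{(N+2)\epsilon/2-1}$. By \eqref{eq:Ksmall} this
is $O(\hbar^m)$ if $N$ is large enough.
\end{proof}

\subsection{The spreading of the state}
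To see that $T_\infty$ is the true time scale of delocalisation we consider
the probability measure
\[
 \ud\mu_t=\bigl|\cJ^*W(t)^*\psi(t)\bigr|^2\,\ud\mu
\]
on $\kz^n$. It is the Husimi distribution of the exact solution, centred at
the classical point. In case (B) the variable $\zeta_n$ measures the
deviation of the spin from $\vn(t)$. We define the width $\sigma(t)$ by
$\sigma(t)^2=\int\min\{1,|\zeta|^2\}\,\ud\mu_t$.
\begin{theorem}
\label{thm:width}
Let the hypotheses of Theorem~\ref{thm:main} hold and let $\epsilon\in(0,1)$.
There is a $C>0$ such that for small $\hbar$ and
$0\leq t\leq(1-\epsilon)T_\infty$,
\[
 C^{-1}\sqrt\hbar\,\|F(t)\|\leq\sigma(t)\leq C\sqrt\hbar\,\|F(t)\|\ .
\]
For every $\delta>0$ the $\mu_t$-measure of
$\{|\zeta|\geq\hbar^{1/2-\delta}\ue^{\la t}\}$ is $O(\hbar^\infty)$,
uniformly for these times.
\end{theorem}
\begin{proof}
We use section~\ref{sec:main} with $\epsilon/2$ in place of $\epsilon$ and
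with $N$ so large that it covers the given times. By \eqref{eq:high} and
\eqref{eq:cut2},
\begin{equation}
\label{eq:husimi}
 \cJ^*W(t)^*\psi(t)=\chi u+O(\hbar^\nu)\ .
\end{equation}
As $\nu$ is arbitrary, the last assertion follows from \eqref{eq:gauss}.

Let $\hat\rho=(\zeta,D)$ and $y(t)=\cE_t(\hat\rho u)\in\cH^{2n}$, and let
$y'(t)\in\cH^n$ consist of the first $n$ components. By \eqref{eq:cut2} and
\eqref{eq:husimi} we have $\sigma(t)=\|y'(t)\|+O(\hbar)$. From \eqref{eq:G2}
one computes
\[
 [\hat\rho,G_M]=\ui\hbar\,(\cA\hat\rho+\hat b)\ ,
\]
where all terms of $\hat b$ have weight at least two. We insert
\[
 (\ui\hbar\,\partial_t-G_M)\hat\rho u=
 \hat\rho\,(\ui\hbar\,\partial_t-G_M)u+[\hat\rho,G_M]u
\]
in \eqref{eq:duhamel}. The first term is estimated as in
\eqref{eq:residual}, and $\hat bu$ by Proposition~\ref{prop:high}. Thus
$\|\dot y-\cA y\|\leq Kr^2$, and \eqref{eq:growth} gives
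\[
 \|y(t)-F(t)y(0)\|\leq K\int_0^t\ue^{\la(t-\tau)}\,\hbar\,\ue^{2\la\tau}\
 \ud\tau\leq Kr^2\ .
\]
Since $Du_0=Z_0\zeta u_0$ we have $y(0)=(y'(0),Z_0y'(0))$. Therefore
\[
 \sigma(t)=\|X(t)y'(0)\|+O(Kr^2)\ .
\]
Up to $O(\hbar^\infty)$ the components of $y'(0)$ have the same Gram matrix
as the linearly independent vectors $\zeta_ju_0$. By scaling this matrix is
$\hbar$ times a fixed positive definite matrix. So $\|X(t)y'(0)\|$ is
comparable to $\sqrt\hbar\,\|X(t)\|$, and by Lemma~\ref{lem:X} to
$\sqrt\hbar\,\|F(t)\|$. This is at least $r/K$ by Lemma~\ref{lem:stab}. The
relative error is hence $O(Kr)$, which tends to zero uniformly.
\end{proof}
For $0<\theta<1$ it follows that
$\sigma(\theta T_\infty)=\hbar^{(1-\theta)/2+o(1)}$. Consequently there is no
$c>0$ for which $\sigma(t)=O(\hbar^c)$ on the whole interval $[0,T_\infty]$.
In this sense the constant $\frac1{2\la}$ is optimal for every trajectory
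that we consider.

\section{Discussion}
\label{sec:disc}
The norm approximation also settles the behaviour of observables. For
regular trajectories the following statement gives the extension of the time
scale suggested in \cite[Section 5]{BG05}, together with a rate.
\begin{cor}
Let the hypotheses of Theorem~\ref{thm:main} hold, and let
$A\in C^\infty(\rz^{2d})$ be bounded with all its derivatives. For small
$\hbar$ and $0\leq t\leq(1-\epsilon)T_\infty$ the following vectors have norm
at most $K(t)\sqrt\hbar\,\ue^{\la t}$:
\begin{itemize}
\item[(i)] $\bigl(\op[A]-A(z(t))\bigr)\psi(t)$;
\item[(ii)] in case (A), the component of $\psi(t)$ orthogonal to
$L^2(\rz^d)\otimes\phi_{\vn(t)}$;
\item[(iii)] in case (B), the components of
$\bigl(\hat{\vS}-S\vn(t)\bigr)\psi(t)$.
\end{itemize}
\end{cor}
\begin{proof}
Choose $N$ as in the proof of Theorem~\ref{thm:width}. The operators in (i)
and (iii) are uniformly bounded, the first by the Calder\'on--Vaillancourt
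theorem. We may therefore replace $\psi(t)$ by $W\cJ\Pi(\chi u)$. After
conjugation with $W$ we expand them as we expanded $G$. The resulting
polynomials $\hat b$ have only terms of weight at least one, and the proof of
\eqref{eq:cut3} applies to them unchanged. Proposition~\ref{prop:high} then
gives the bound. For (ii) we note that
$\psi_{N,1}(t)\in L^2(\rz^d)\otimes\phi_{\vn(t)}$ and apply
Theorem~\ref{thm:main} with $N$ so large that $r^{N+1}\leq\hbar$.
\end{proof}

The two scenarios differ already at the lowest order. For $N=L=1$ the
function $u_{1,1}=\gamma\,\ue^{\zeta\cdot Z\zeta/2\hbar}\,\Omega$ is a
Gaussian. By \eqref{eq:cons} it satisfies
$|\zeta|^2-\re\zeta\cdot Z\zeta\geq c_0|\zeta|^2/(2\|X\|^2)$, so the cut-off
in \eqref{eq:psiNL} can be dropped with an error $O(\hbar^\infty)$. For fixed
$s$ we thus recover the propagated coherent state of \cite{BG05}. The
corollary shows that the product structure survives until
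$(1-\epsilon)T_\infty$, although the orbital factor need not remain Gaussian.

For fixed $\hbar s$ the leading term is a Gaussian in $d+1$ variables. On a
fixed time interval Lemma~\ref{lem:stab} holds trivially with a constant $K$
and any $\la>0$. There we obtain
\[
 \psi(t)=W(t)\,\cJ\bigl(\gamma(t)\,\ue^{\zeta\cdot Z(t)\zeta/2\hbar}\bigr)
 +O(\sqrt\hbar)
\]
without any stability assumption. This replaces the product formula of
\cite[Theorem 4.7]{BG05}. The Gaussian factorises if and only if
$Z_{jn}(t)=0$ for $j\leq d$. By \eqref{eq:k2}, the part of
$\ui\partial_t\Sigma_2=k_2(\zeta,Z\zeta)$ that contains $\zeta_n$ is, at $t=0$,
\[
 \sqrt{S/2}\;\zeta_n\,\nabla(c_{1,0}+\ui c_{2,0})(0)\cdot w\ ,
\]
where $w$ runs through $\{(x,Bx):x\in\kz^d\}$ as $\zeta_1,\dots,\zeta_d$
vary. Suppose that
$(\partial_x+B\partial_\xi)(c_{1,0}+\ui c_{2,0})(0)\neq0$. Then for small
$t>0$ the Gaussian is not a product, and after a dilation it is independent
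of $\hbar$. The distance of $\psi(t)$ from the set of product vectors is
therefore bounded below as $\hbar\to0$. The entanglement that Robert
\cite{Rob24} found in the Dicke model thus occurs for every coupling that
satisfies this condition.

Some questions remain outside our results. The proof of
Theorem~\ref{thm:main} uses only \eqref{eq:growth} and \eqref{eq:twopoint},
so it applies to any bounded trajectory and any $\la>0$ for which these two
estimates hold. For other irregular trajectories we make no claim at long
times. If a regular trajectory has maximal exponent zero, every $\la>0$ is
allowed and we reach every multiple of $|\log\hbar|$, but we do not improve
the algebraic time scale on KAM-tori given in \cite{BG05}. Finally, we stop
before the state becomes macroscopic. Its evolution after that depends on the
flow far from the trajectory, and a description of it needs further
assumptions such as those of \cite{Tab26}.

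\appendix
\section*{Appendix: Linear stability of regular trajectories}
\stepcounter{section}
We first show that regularity is typical. The exponents are those of the
differential of the flow in a fixed Riemannian metric, so the moving frame
plays no role. For an equilibrium or a periodic orbit, a Jordan basis of the
differential over one period has exponents that add up to zero, because the
determinant is one.

Next consider the compact set of initial points whose forward trajectories
stay in $\{|z|\leq m\}$. The time-one map sends this set into itself, is
injective and preserves phase space volume. It therefore preserves the
restriction of the volume to this set. We use the multiplicative ergodic
theorem \cite{Ose68,Rue79} in the following form. For a bounded measurable
matrix cocycle $F$ with bounded inverse over a map that preserves a finite
measure, the limit of $(F(t)^*F(t))^{1/2t}$ exists almost everywhere, and an
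eigenvector of the limit with eigenvalue $\ue^{\la_j}$ has exponent $\la_j$.
In our case $\det F=1$ forces $\sum_j\la_j=0$. Since $\cA$ is bounded, integer
and real times give the same exponents. Taking the union over $m$ shows that
almost every initial point with a bounded forward trajectory is regular. The
same argument applies to Liouville measure on a compact regular energy shell.

\begin{proof}[Proof of Lemma~\ref{lem:stab}]
Let $v_1,\dots,v_{2n}$ be a basis with exponents $\la_j$ such that
$\sum_j\la_j=0$. The exponents are finite because $\cA$ is bounded. We have
$\la=\max_j\la_j$ and $|F(t)v_j|\leq K(t)\ue^{\la_jt}$. Hence
\begin{equation}
\label{eq:minor}
 \prod_{l\neq j}|F(t)v_l|\leq K(t)\,\ue^{-\la_jt}\ .
\end{equation}
The determinant of the vectors $F(t)v_l$ is a non-zero constant. Hadamard's
inequality and \eqref{eq:minor} thus give $|F(t)v_j|\geq\ue^{\la_jt}/K(t)$,
which proves the lower bound on $\|F(t)\|$.

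Let $P_j$ be the projection onto $v_j$ along the other basis vectors. By
Cramer's rule and \eqref{eq:minor}, the $j$-th coordinate of a unit vector in
the basis $F(\tau')v_l$ is at most $K(\tau')\ue^{-\la_j\tau'}$ in modulus.
Therefore
\begin{equation}
\label{eq:Pj}
 \|F(\tau)P_jF(\tau')^{-1}\|\leq K(t)\,\ue^{\la_j(\tau-\tau')}
 \qquad\text{for }\tau,\tau'\in[0,t]\ .
\end{equation}
Summation over $j$ gives \eqref{eq:growth}.

Let $P_-=\sum_{\la_j\leq0}P_j$, $P_+=1-P_-$ and $f=\dot y-\cA y$. We integrate
$P_-F^{-1}y$ forwards from $0$ and $P_+F^{-1}y$ backwards from $t$, and obtain
\begin{align*}
 y(\tau)&=F(\tau)P_-\,y(0)+\int_0^\tau F(\tau)P_-F(\tau')^{-1}f(\tau')\
 \ud\tau'\\
 &\quad+F(\tau)P_+F(t)^{-1}y(t)-\int_\tau^tF(\tau)P_+F(\tau')^{-1}f(\tau')\
 \ud\tau'\ .
\end{align*}
By \eqref{eq:Pj} each of the four matrices has norm at most $K(t)$. This
proves \eqref{eq:twopoint}.
\end{proof}

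{\small
\begin{thebibliography}{SVT12}

\bibitem[BG05]{BG05}
J.~Bolte and R.~Glaser, \emph{Semiclassical propagation of coherent states
with spin-orbit interaction}, Ann. Henri Poincar\'e \textbf{6} (2005),
625--656, arXiv:math-ph/0403030.

\bibitem[BR02]{BR02}
A.~Bouzouina and D.~Robert, \emph{Uniform semiclassical estimates for the
propagation of quantum observables}, Duke Math. J. \textbf{111} (2002),
223--252.

\bibitem[CR97]{CR97}
M.~Combescure and D.~Robert, \emph{Semiclassical spreading of quantum wave
packets and applications near unstable fixed points of the classical flow},
Asymptot. Anal. \textbf{14} (1997), 377--404.

\bibitem[DR03]{DR03}
S.~De Bi\`evre and D.~Robert, \emph{Semiclassical propagation on
$|\log\hbar|$ time scales}, Int. Math. Res. Not. (2003), 667--696.

\bibitem[DW16]{DW16}
S.~Dyatlov and A.~Waters, \emph{Lower resolvent bounds and Lyapunov
exponents}, Appl. Math. Res. Express (2016), 68--97, arXiv:1508.04051.

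\bibitem[EN17]{EN17}
S.~Eswarathasan and S.~Nonnenmacher, \emph{Strong scarring of logarithmic
quasimodes}, Ann. Inst. Fourier \textbf{67} (2017), 2307--2347,
arXiv:1507.08371.

\bibitem[Fol89]{Fol89}
G.~B. Folland, \emph{Harmonic Analysis in Phase Space}, Princeton University
Press, Princeton, 1989.

\bibitem[Hag80]{Hag80}
G.~A. Hagedorn, \emph{Semiclassical quantum mechanics I: The $\hbar\to0$
limit for coherent states}, Commun. Math. Phys. \textbf{71} (1980), 77--93.

\bibitem[Hel75]{Hel75}
E.~J. Heller, \emph{Time-dependent approach to semiclassical dynamics},
J. Chem. Phys. \textbf{62} (1975), 1544--1555.

\bibitem[Hep74]{Hep74}
K.~Hepp, \emph{The classical limit for quantum mechanical correlation
functions}, Commun. Math. Phys. \textbf{35} (1974), 265--277.

\bibitem[HJ00]{HJ00}
G.~A. Hagedorn and A.~Joye, \emph{Exponentially accurate semiclassical
dynamics: propagation, localization, Ehrenfest times, scattering, and more
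general states}, Ann. Henri Poincar\'e \textbf{1} (2000), 837--883.

\bibitem[HP40]{HP40}
T.~Holstein and H.~Primakoff, \emph{Field dependence of the intrinsic domain
magnetization of a ferromagnet}, Phys. Rev. \textbf{58} (1940), 1098--1113.

\bibitem[LRT13]{LRT13}
H.~Liu, O.~Runborg, and N.~M. Tanushev, \emph{Error estimates for Gaussian
beam superpositions}, Math. Comp. \textbf{82} (2013), 919--952.

\bibitem[MS75]{MS75}
A.~Melin and J.~Sj\"ostrand, \emph{Fourier integral operators with
complex-valued phase functions}, Lecture Notes in Mathematics, vol. 459,
Springer-Verlag, Berlin, 1975, pp.~120--223.

\bibitem[Ose68]{Ose68}
V.~I. Oseledec, \emph{A multiplicative ergodic theorem. Lyapunov
characteristic numbers for dynamical systems}, Trans. Moscow Math. Soc.
\textbf{19} (1968), 197--231.

\bibitem[Ral82]{Ral82}
J.~Ralston, \emph{Gaussian beams and the propagation of singularities},
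Studies in Partial Differential Equations, MAA Stud. Math., vol.~23, 1982,
pp.~206--248.

\bibitem[Rob24]{Rob24}
D.~Robert, \emph{Spin-orbit interaction with large spin in the
semi-classical regime}, 2024, arXiv:2403.14408.

\bibitem[Rue79]{Rue79}
D.~Ruelle, \emph{Ergodic theory of differentiable dynamical systems},
Publ. Math. IH\'ES \textbf{50} (1979), 27--58.

\bibitem[SB02]{SB02}
P.~G. Silvestrov and C.~W.~J. Beenakker, \emph{Ehrenfest times for
classically chaotic systems}, Phys. Rev. E \textbf{65} (2002), 035208(R).

\bibitem[SVT12]{SVT12}
R.~Schubert, R.~O. Vallejos, and F.~Toscano, \emph{How do wave packets
spread? Time evolution on Ehrenfest time scales}, J. Phys. A \textbf{45}
(2012), 215307, arXiv:1112.4056.

\bibitem[Tab26]{Tab26}
R.~Taboada, \emph{Long-time propagation of coherent states in a normally
hyperbolic setting}, 2026, arXiv:2602.22834.

\bibitem[Zwo12]{Zwo12}
M.~Zworski, \emph{Semiclassical Analysis}, Graduate Studies in Mathematics,
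vol. 138, American Mathematical Society, Providence, 2012.

\end{thebibliography}}

\end{document}
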